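\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{A Short Proof of the Ramsey Bound \\ for Non-trivial Berge Cycles of Even Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Berge cycle is {\em non-trivial} if no vertex lies in all of its edges. Let $\B_{2k}^r$ be the family of $r$-uniform non-trivial Berge cycles of length $2k$. Using supersaturation for even cycles, Nie and Verstra\"ete proved the Ramsey bound $R(t,\B_{2k}^3)\le t^{2k/(2k-1)+4/\sqrt{\log t}}$ for $k\ge3$ and large $t$. We give a short proof from first principles that
\[ R(t,\B_{2k}^r)\le (8krt)^{\frac{2k}{2k-1}} \]
for all $k\ge2$, $r\ge3$ and $t\ge1$. This implies their theorem, removes the error term from its exponent, and extends it to every uniformity.
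\end{abstract}

\section{Introduction}

For a family $\F$ of $r$-graphs, $R(t,\F)$ is the least $n$ for which every $\F$-free $r$-graph on $n$ vertices has an independent set of size $t$. Distinct edges $e_1,\dots,e_\ell$ form a {\em Berge $\ell$-cycle} if there are distinct vertices $v_1,\dots,v_\ell$ with $v_i,v_{i+1}\in e_i$, where indices are taken modulo $\ell$. The cycle is {\em non-trivial} if its edges have no common vertex, and we write $\B_\ell^r$ for the family of $r$-uniform non-trivial Berge $\ell$-cycles. For $\ell\ge3$ this family includes the {\em loose cycle} $C_\ell^r$, obtained from a graph cycle of length $\ell$ by giving each edge $r-2$ new vertices of its own.

\medskip

For graphs, $R(t,C_3^2)$ has order $t^2/\log t$, by the theorems of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{K}. For $r\ge3$, Kostochka, Mubayi and Verstra\"ete~\cite{KMV} showed that $R(t,C_3^r)=t^{3/2+o(1)}$, and Basu, Dhawan and Methuku~\cite{BDM} recently improved the upper bound from $O(t^{3/2})$ to $o(t^{3/2})$. For longer loose cycles the expected exponent is $\ell/(\ell-1)$; upper bounds with larger exponents are due to Collier-Cartaino, Graber and Jiang~\cite{CGJ} and M\'eroueh~\cite{M}. Nie and Verstra\"ete~\cite{NV} posed the corresponding problem for non-trivial Berge cycles:

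\begin{conjecture}\label{conj}
If $r,\ell\ge3$ are fixed, then $R(t,\B_\ell^r)\le t^{\frac{\ell}{\ell-1}+o(1)}$.
\end{conjecture}

Their main theorem states that for $k\ge3$ and all sufficiently large $t$,
\begin{equation}\label{eq:NV}
R(t,\B_{2k}^3)\le t^{\frac{2k}{2k-1}+\frac{4}{\sqrt{\log t}}}.
\end{equation}
The purpose of this paper is to give a simpler proof of (\ref{eq:NV}). The argument yields the following stronger statement with no additional work:

\begin{thm}\label{thm:main}
Let $k\ge2$ and $r\ge3$. Every $\B_{2k}^r$-free $r$-graph on $n$ vertices has an independent set of size at least $n^{1-1/(2k)}/(8kr)$. Consequently, for all $t\ge1$,
\[ R(t,\B_{2k}^r)\le (8krt)^{\frac{2k}{2k-1}}. \]
\end{thm}

As $t^{4/\sqrt{\log t}}\to\infty$, the case $r=3$ gives (\ref{eq:NV}). Theorem~\ref{thm:main} also proves Conjecture~\ref{conj} for all even $\ell$ and all $r$.

\medskip

As in~\cite{NV}, we represent hyperedges by pairs, so that graph cycles lift to Berge cycles, and we finish with the deletion method (see Spencer~\cite{Sp}). The difficulty is to make a lifted cycle non-trivial. Nie and Verstra\"ete pass to an almost regular subhypergraph, make it tripartite, apply Simonovits' supersaturation theorem, and compare the number of cycles through an edge with the maximum degree. We replace all four steps with one observation: in the breadth-first search proof of the even cycle theorem of Bondy and Simonovits~\cite{BS}, the trees can be fixed in advance. We then set aside the hyperedges containing one of $O(n)$ pairs determined by these trees. Every cycle produced by the search now lifts to a non-trivial one, and $O(n)$ pairs cost little in the deletion method.

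We prove three elementary lemmas in Section~\ref{section:lemmas} and Theorem~\ref{thm:main} in Section~\ref{section:main}. The proofs use no outside results.

\medskip

{\bf Notation and terminology.} An {\em $r$-graph} is a hypergraph whose edges all have size $r$. For a graph or hypergraph $H$, we write $V(H)$ for its vertex set, $v(H)$ for its number of vertices and $|H|$ for its number of edges. A vertex set is {\em independent} if it contains no edge, and $\alpha(H)$ is the maximum size of such a set. The {\em shadow} $\partial H$ is the graph of all pairs contained in an edge of $H$. The {\em level} $L_i$ of a rooted tree is the set, possibly empty, of vertices at distance $i$ from the root. If $F$ is a graph and $T$ is a forest of rooted trees, an {\em $(F,T)$-cycle} is a cycle made of a path in $F$ and a path in $T$ whose two common ends lie in the same level of a tree of $T$.

\section{Pairs, trees and even cycles}\label{section:lemmas}

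The first lemma represents hyperedges by pairs. It is an $r$-uniform version of the light pair decomposition of M\'eroueh~\cite[Section 3]{M}, which builds on~\cite{KMV}, and we follow his idea of lengthening a cycle in the shadow.

\begin{lem}\label{lem:pairs}
Let $r,\ell\ge3$ and let $H$ be a $C_\ell^r$-free $r$-graph. Then we can assign a pair $\phi(e)\subset e$ to each $e\in H$, and a set $S_f$ of at most $(r-1)\ell$ vertices outside $f$ to each assigned pair $f$, so that every edge $e$ meets $S_{\phi(e)}$.
\end{lem}

\begin{proof}
It is enough to find, when $H$ has an edge, one pair $f\in\partial H$ and a set $S_f$ of at most $(r-1)\ell$ vertices outside $f$ which meets every edge containing $f$. We then assign $f$ to these edges, delete them, and repeat; no pair is chosen twice.

Suppose there is no such pair. Then every pair in $\partial H$ extends to an edge of $H$ avoiding any given set of at most $(r-1)\ell$ other vertices. In particular, two consecutive vertices on a cycle of length less than $\ell$ in $\partial H$ have a common neighbor off the cycle, so the cycle can be lengthened by one. Starting from a triangle, we obtain an $\ell$-cycle in $\partial H$. Extend its pairs to edges of $H$ one at a time, always avoiding the other vertices used so far. As $C_\ell^r$ has $(r-1)\ell$ vertices, this is possible and gives a copy of $C_\ell^r$, a contradiction.
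\end{proof}

The other two lemmas concern graphs. The idea of closing a path through different branches of a tree comes from proofs of the even cycle theorem; see~\cite{BS} and Verstra\"ete~\cite{V}. A greedy path is all we need.

\begin{lem}\label{lem:level}
Let $T$ be a rooted tree, let $0\le i<k$, and let $F$ be a bipartite graph with parts $X\subseteq L_i$ and $Y\subseteq L_i\cup L_{i+1}$. If $|F|>k\,v(F)$, then there is an $(F,T)$-cycle of length $2k$.
\end{lem}

\begin{proof}
By repeatedly deleting vertices of degree at most $k$, we may assume that $F$ is non-empty and has minimum degree at least $k+1$. Among all paths $ayb$ in $F$ with $a,b\in X$, choose one maximizing the distance between $a$ and $b$ in $T$. This distance is $2j$ for some $1\le j\le i$. Greedily choose a path $P$ of length $2(k-j)-1$ in $F$ which starts at $y$ and avoids $a$ and $b$; at each step at most $k-j+1\le k$ neighbors are forbidden. The other end $w$ of $P$ lies in $X$.

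By the maximality of $j$, vertices of $X$ with a common neighbor in $F$ have the same ancestor in $L_{i-j}$. Applying this along $P$, we see that $a$, $b$ and $w$ have a common ancestor $z\in L_{i-j}$. Since $a$ and $b$ lie in different branches below $z$, one of them, say $a$, is not in the branch containing $w$. The path from $a$ to $w$ in $T$ therefore has length $2j$. Its inner vertices lie in $L_0\cup\dots\cup L_{i-1}$, and hence outside $F$. Together with $ay$ and $P$ it forms the required cycle.
\end{proof}

We choose the trees by the ball-growing procedure of Awerbuch~\cite{A}. The point of the next lemma is that $T$ does not depend on $F$.

\begin{lem}\label{lem:forest}
Let $k\ge2$. Every $n$-vertex graph $G$ has a spanning forest $T$ of rooted trees such that every subgraph $F\subseteq G$ with no $(F,T)$-cycle of length $2k$ satisfies $|F|\le 4kn^{1+1/k}$.
\end{lem}

\begin{proof}
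Take a breadth-first search tree from any vertex, and let $U_i=L_0\cup\dots\cup L_i$. Since $|U_0|=1$ and $|U_k|\le n$, there is an $h<k$ with $|U_{h+1}|\le n^{1/k}|U_h|$. Add the subtree on $U_h$ to $T$, delete $U_h$ from the graph, and repeat, with the same value of $n$, until no vertex remains.

Let $F$ be as in the statement. Each edge of $F$ deleted in a given round lies between $L_i$ and $L_{i+1}$, or inside $L_i$, for some $i\le h$. By Lemma~\ref{lem:level}, there are at most $k(|L_i|+|L_{i+1}|)$ edges of the first kind. There are at most $2k|L_i|$ of the second kind, since some bipartite subgraph contains at least half of them. Thus the round deletes at most
\[ \sum_{i=0}^h\bigl(3k|L_i|+k|L_{i+1}|\bigr)\le 4k|U_{h+1}|\le 4kn^{1/k}|U_h| \]
edges of $F$. The deleted sets $U_h$ partition $V(G)$, so summing over the rounds proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:main}

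We separate hyperedges from those representing the forest by marking pairs. In linear hypergraphs, Jiang, Ma and Yepremyan~\cite{JMY} obtain a similar separation from parent edges by random sampling.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a $\B_{2k}^r$-free $r$-graph on $n$ vertices. Apply Lemma~\ref{lem:pairs} with $\ell=2k$, let $G$ be the graph on $V(H)$ formed by the pairs $\phi(e)$, and take the forest $T\subseteq G$ from Lemma~\ref{lem:forest}. For each non-root vertex $v$, fix an edge $e_v\in H$ such that $\phi(e_v)$ joins $v$ to its parent, and {\em mark} the $r-1$ pairs in $e_v$ which contain $v$. Call an edge of $H$ {\em clean} if it contains no marked pair. Then, for each non-root vertex $v$,
\begin{equation}\label{eq:clean}
e\cap e_v=\{v\}\quad\text{for every clean edge $e$ containing $v$.}
\end{equation}
Let $F\subseteq G$ consist of the pairs $\phi(e)$ with $e$ clean.

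Suppose there is an $(F,T)$-cycle of length $2k$, and let $a$ and $w$ be the common ends of its two paths. Replace each pair $f$ on the path in $F$ by a clean edge $e$ with $\phi(e)=f$, and each pair on the path in $T$ by the corresponding edge $e_v$. These $2k$ edges have distinct images under $\phi$, so they are distinct and form a Berge $2k$-cycle. Since $a$ and $w$ lie in the same level, the path in $T$ joins each of them to its parent. Hence the Berge cycle includes $e_a$ and $e_w$, as well as a clean edge containing $a$ and a clean edge containing $w$. By (\ref{eq:clean}), the intersection of all its edges lies in $\{a\}\cap\{w\}=\emptyset$, a contradiction. Lemma~\ref{lem:forest} now gives $|F|\le4kn^{1+1/k}$.

Every edge of $H$ contains either a marked pair or a triple $f\cup\{z\}$ with $f\in F$ and $z\in S_f$. There are at most $(r-1)n$ marked pairs and at most $2k(r-1)|F|\le8k^2(r-1)n^{1+1/k}$ such triples. Select each vertex independently with probability $p=n^{-1/(2k)}/(2kr)$, and discard one vertex from each of these pairs and triples that is entirely selected. What remains is independent, so taking expectations,
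\begin{align*}
\alpha(H)&\ge pn-(r-1)np^2-8k^2(r-1)n^{1+1/k}p^3\\
&=pn\Bigl(1-(r-1)p-\frac{2(r-1)}{r^2}\Bigr)
\ge pn\Bigl(1-\frac14-\frac12\Bigr)=\frac{n^{1-1/(2k)}}{8kr}.
\end{align*}
Finally, $n=\lfloor(8krt)^{2k/(2k-1)}\rfloor$ exceeds $(8kr(t-1))^{2k/(2k-1)}$. For this $n$ we obtain $\alpha(H)>t-1$, and so $R(t,\B_{2k}^r)\le n$.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item Nie and Verstra\"ete~\cite[Theorem 2]{NV} showed that $R(t,\B_{2k}^r)=\Omega((t/\log t)^{2k/(2k-1)})$, provided that there are $n$-vertex graphs of girth more than $4k$ with $\Omega(n^{1+1/(2k)})$ edges for all large $n$. Such graphs are conjectured to exist, and if they do, then Theorem~\ref{thm:main} is sharp up to a factor $O((\log t)^{2k/(2k-1)})$.
\item Our argument does not cover odd $\ell$ in Conjecture~\ref{conj}, since Lemma~\ref{lem:level} finds only even cycles. Nor does it bound $R(t,C_{2k}^r)$: property (\ref{eq:clean}) controls the lifted cycle at two vertices, which makes it non-trivial but need not make it loose.
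\end{itemize}

\end{document}
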